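\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}

\def\vk{\varkappa}
\def\g{\mathfrak g}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Elliptic Lax matrix and quantum integrals for the Kowalevski gyrostat on $so(5)$ and $so(p+q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elliptic Lax matrix and $r$-matrix for the two-field Kowalevski gyrostat on generic orbits of $so(5)$, and extend them to $so(p+q)$ with the Sokolov deformation included. All these systems are proved to be completely integrable in classical and in quantum mechanics.
\end{abstract}

The starting point of this note is the Kowalevski gyrostat in two fields,
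\begin{equation}\label{H5}
H=J_1^2+J_2^2+2J_3^2+2\rho J_3+2x_1+2y_2 ,
\end{equation}
on the ten-dimensional Lie algebra with the non-zero brackets
\begin{equation}\label{so5}
\begin{gathered}
\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{J_i,y_j\}=\varepsilon_{ijk}y_k,\\
\{x_i,x_j\}=\vk_1^2\varepsilon_{ijk}J_k,\qquad \{y_i,y_j\}=\vk_2^2\varepsilon_{ijk}J_k,\qquad \{x_i,y_j\}=\delta_{ij}m,\\
\{m,x_i\}=\vk_1^2y_i,\qquad \{m,y_i\}=-\vk_2^2x_i .
\end{gathered}
\end{equation}
For real non-zero $\vk_1^2,\vk_2^2$ this is a real form of $so(5)$, and the system has four degrees of freedom. If $\vk_2=0$, one may put $y=0$, $m=0$ and obtain the gyrostat on $so(4)$.

At $\vk_1=\vk_2=m=0$ the Lax matrix is due to Reyman and Semenov-Tian-Shansky, who also introduced the $p$-dimensional top in $q$ fields \cite{RS}. Sokolov's deformation \cite{Sok} was carried over to that top in \cite{ST}. On $so(4)$, Lax matrices were found in \cite{KST} and, with the Sokolov terms, in \cite{GS}. Komarov and Tsiganov \cite{KT} brought the matrix of \cite{KST} to a trigonometric form and gave its $r$-matrix.

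The closest construction with several non-commuting fields is Tsiganov's \cite[(3.12)--(3.15)]{Ts}. His Lax matrix and $r$-matrix have the same algebraic form as ours without the Sokolov terms. However, their phase space is $T^*SO(p)$, which gives three degrees of freedom in the case (\ref{so5}), and a Lie algebra is taken as the phase space for one field only. A ten-dimensional Lie algebra is also used in Jurdjevic's account of the Kowalevski integral \cite{Jur}.

In quantum mechanics, commuting operators are known for three-dimensional tops \cite{Kom,AMS}, and at zero area constant they come from a $2\times2$ reflection equation \cite{KuT}. It is observed in \cite{KT} that the linear $r$-matrix relation survives quantization, but this alone does not produce higher commuting operators. We know of no quantization of the $p$-dimensional tops.

Here we treat generic orbits of $so(p+q)$, keep the Sokolov terms, and prove classical and quantum complete integrability in every dimension.

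Let $p\ge q\ge2$ and $N=p+q$. The indices run as follows: $1\le a,b,c,d,f\le q$, $\ q<\alpha,\beta\le p$, and $a'=p+a$. The variables $F_{ij}=-F_{ji}$, $1\le i,j\le N$, have the brackets
\begin{equation}\label{br}
\{F_{ij},F_{kl}\}=G_{jk}F_{il}+G_{il}F_{jk}-G_{ik}F_{jl}-G_{jl}F_{ik},\qquad
G=\diag(1_p,\vk_1^2,\dots,\vk_q^2).
\end{equation}
Put $X_{ia}=F_{ia'}$ for $i\le p$, and $M_{ab}=F_{ab}+\rho_{ab}$. Here $\rho_{21}=-\rho_{12}=\rho$ if $q=2$, and all other $\rho_{ab}$ vanish. The Hamiltonian is
\begin{equation}\label{Ham}
H=\sum_{a,\alpha}F_{a\alpha}^2+\sum_{\alpha<\beta}F_{\alpha\beta}^2-2\sum_{a<b}\rho_{ab}M_{ab}
+\sum_{a,b}\frac{(M_{ab}+\gamma X_{ab})^2+2\delta_{ab}X_{aa}}{1+\gamma^2\vk_b^2}.
\end{equation}
For $p=3$, $q=2$, $\gamma=0$ we return to (\ref{H5})--(\ref{so5}) by putting $F_{ij}=-\varepsilon_{ijk}J_k$, $X_{i1}=x_i$, $X_{i2}=y_i$ and $F_{45}=-m$. We consider three Lie algebras $\g$, the last two being quotients of (\ref{br}):
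\begin{itemize}
\item[(A)] all $\vk_a\ne0$, so that $\g=so(N)$;
\item[(B)] only $\vk_q$ vanishes and $F_{iq'}=0$, so that $\g=so(N-1)$;
\item[(C)] all $\vk_a=0$ and $F_{a'b'}=0$, so that $\g=so(p)\ltimes(\mathbb C^p)^q$.
\end{itemize}
At $\gamma=0$, case (C) is the top of \cite{RS}. Case (B) with $q=2$ is the one-field gyrostat on $so(p+1)$. For $p=3$ it contains Sokolov's Hamiltonian, since up to a constant
\[
(1+\gamma^2\vk_1^2)H-\gamma^2(|x|^2+\vk_1^2|J|^2)
=J_1^2+J_2^2+2J_3^2+2x_1+2\gamma J_3x_2-\gamma^2x_3^2+2\rho(J_3+\gamma x_2).
\]

A commuting family is called complete if it has $\nu=\frac12(\dim\g+\operatorname{ind}\g)$ algebraically independent members. In the classical case this means Liouville integrability on generic orbits. We have $\nu=\lfloor N^2/4\rfloor$ in case (A) and $\nu=\lfloor (N-1)^2/4\rfloor$ in case (B). In case (C) the Ra\"\i s formula \cite{Ra} gives $\operatorname{ind}\g=q(q+1)/2+\lfloor(p-q)/2\rfloor$, so again $\nu=\lfloor N^2/4\rfloor$.

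Let $U_\hbar(\g)$ be the algebra in which $[F_{ij},F_{kl}]$ is $\hbar$ times the right-hand side of (\ref{br}). Formula (\ref{Ham}) contains only linear elements and their squares, so it defines an element $\widehat H\in U_\hbar(\g)$.

\begin{theorem}
In each of the cases (A), (B), (C), and for all values of the parameters with $1+\gamma^2\vk_a^2\ne0$, the Hamiltonian $H$ belongs to a complete Poisson commutative algebra of polynomials. For every $\hbar\ne0$ the operator $\widehat H$ belongs to a complete commutative subalgebra of $U_\hbar(\g)$. These algebras contain the coefficients of the determinants (\ref{D}) and (\ref{Dq}), respectively.
\end{theorem}

We first describe the auxiliary space. Let $e_{ij}$ be the matrix units, $E_{ij}=e_{ij}-e_{ji}$, and
\[
T_{ab}=E_{a'b'}-\gamma(E_{ab'}-E_{ba'})+\gamma^2E_{ab},\qquad G'=\diag(-\gamma^21_q,\,0_{p-q},\,1_q).
\]
Put $g(z)=G-zG'$ and $w(z)=g(z)^{1/2}$, with diagonal entries $g_i$ and $w_i$. The Lax matrix is
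\begin{equation}\label{Lax}
L(z)=w^{-1}\mathcal L(z)\,w^{-1},\qquad
\mathcal L(z)=F+z\Bigl(\sum_{a<b}M_{ab}T_{ab}-\sum_aE_{aa'}\Bigr).
\end{equation}
Its spectral invariants are the coefficients of
\begin{equation}\label{D}
D(z,u)=\det\bigl(\mathcal L(z)+u\,g(z)\bigr)=\det g(z)\,\bigl(u^N+Q(z)u^{N-2}+\dots\bigr),\qquad
Q=\sum_{i<j}\frac{\mathcal L_{ij}^2}{g_ig_j}.
\end{equation}
Note that $\mathcal L_{ab}=(1+\gamma^2z)M_{ab}-\rho_{ab}$ and $\mathcal L_{ab'}=X_{ab}-z(\delta_{ab}+\gamma M_{ab})$. Hence for $\gamma\ne0$ the coefficient of $(1+\gamma^2z)^{-1}$ in the partial fractions of $Q$ is $H-\sum_{\alpha<\beta}F_{\alpha\beta}^2$, up to a constant. For $\gamma=0$ the constant term of $Q$ at $z=\infty$ is $H$, up to a constant.

For the gyrostat (\ref{H5}) the square roots are uniformized by $z=\vk_1^2/\sn^2\phi$ with modulus $\vk_2/\vk_1$:
\[
w_4=i\vk_1\cn\phi/\sn\phi,\qquad w_5=i\vk_1\dn\phi/\sn\phi .
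\]
Take the $so(3,2)$ basis $Z_i=e_{i4}+e_{4i}$, $H_i=e_{i5}+e_{5i}$, $S_1=E_{23}$, $S_2=E_{31}$, $S_3=E_{12}$, $S_4=E_{54}$. Conjugating (\ref{Lax}) by $\diag(1,1,1,-i,-i)$ and multiplying by $-\cn\phi\dn\phi$, we obtain the elliptic Lax matrix
\begin{equation}\label{Lell}
\begin{split}
L(\phi)={}&\frac{\vk_1}{\sn\phi}\bigl(\dn\phi\,Z_1+\cn\phi\,H_2\bigr)+\Bigl(J_3+\rho+\frac{\sn^2\phi}{\vk_1^2}\,m\Bigr)S_4\\
&+\sum_{i=1}^3\Bigl(\cn\phi\dn\phi\,J_iS_i-\frac{\sn\phi}{\vk_1}\bigl(\dn\phi\,x_iZ_i+\cn\phi\,y_iH_i\bigr)\Bigr).
\end{split}
\end{equation}
It satisfies $L(\phi)=-L^T(-\phi)$. At $\vk_2=0$, $y=0$, $m=0$ it becomes the trigonometric matrix of \cite{KT}.

In the notation $\tilde x=x-ze_1$, $\tilde y=y-ze_2$, $\tilde m=m+z(J_3+\rho)$, the determinant for this gyrostat reads
\[
\begin{split}
D/u={}&g_4g_5u^4+\bigl(g_4g_5|J|^2+g_5|\tilde x|^2+g_4|\tilde y|^2+\tilde m^2\bigr)u^2\\
&+|\tilde mJ-\tilde x\times\tilde y|^2+g_5(J,\tilde x)^2+g_4(J,\tilde y)^2 .
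\end{split}
\]
Besides $H$ and the two Casimir functions, it gives two quartic integrals (the coefficients of $z$ and $z^2$ in the second line) and a second quadratic integral,
\[
|x|^2+|y|^2+(\vk_1^2+\vk_2^2)|J|^2-2m(J_3+\rho)+2\vk_2^2x_1+2\vk_1^2y_2 .
\]

\begin{prop}\label{P1}
The matrix (\ref{Lax}) satisfies
\begin{equation}\label{rpoi}
\{L_1(z),L_2(\zeta)\}=[r_{12}(z,\zeta),L_1(z)]-[r_{21}(z,\zeta),L_2(\zeta)]
\end{equation}
with the numerical $r$-matrix
\begin{equation}\label{r}
r_{12}(z,\zeta)=\frac{\zeta}{\zeta-z}\sum_{i<j}\frac{w_i(z)w_j(z)}{w_i(\zeta)w_j(\zeta)}E_{ij}\otimes E_{ij}
+\zeta\sum_{a<b}E_{ab}\otimes w(\zeta)^{-1}T_{ab}\,w(\zeta)^{-1}.
\end{equation}
In particular, the coefficients of $D$ are in involution.
\end{prop}

Here $L_1=L\otimes1$, $L_2=1\otimes L$, and $r_{21}(z,\zeta)$ is $r_{12}(\zeta,z)$ with the tensor factors interchanged. The first sum is an anisotropic $r$-matrix of the kind studied by Skrypnyk \cite{Skr}. The second comes from a reduction, as in \cite{RS,Ts}. We set up this reduction so that it also serves in the quantum case.

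\begin{proof}
Let $U\in SO(q)$, and define the vector fields
\[
\ell_{ab}(U)=-E_{ab}U,\qquad \ell'_{ab}(U)=UE_{ab},\qquad v_{ab}=\sum_fU_{fb}\,\ell_{af}.
\]
We regard them as functions on $T^*SO(q)$ or, multiplied by $\hbar$, as differential operators. They commute with $F$. Introduce a skew-symmetric $N\times N$ matrix $F'$ with vanishing rows $\alpha$ and with
\begin{equation}\label{Fp}
F'_{ab}=-\gamma^2\ell_{ab},\qquad F'_{ab'}=\sigma U_{ab}+\gamma v_{ab},\qquad F'_{a'b'}=\ell'_{ab},\qquad
\sigma=-1+\tfrac12\gamma\hbar(q-1).
\end{equation}
In the classical case $\hbar=0$.

The matrix $F'$ obeys (\ref{br}) with $G'$ in place of $G$. Indeed, $\ell$ and $\ell'$ are commuting copies of $so(q)$ which rotate the first and the second index of $U_{ab}$ and of $v_{ab}$. Further, $v_{ab}(U)=Ue_{ba}U-e_{ab}$, and this gives the remaining relations
\[
v_{ab}(U_{cd})=v_{cd}(U_{ab}),\qquad [v_{ab},v_{cd}]=\delta_{bd}\ell_{ac}+\delta_{ac}\ell'_{bd}.
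\]

The elements $\mu_{ab}=\ell_{ab}+M_{ab}$ span a copy of $so(q)$, which rotates the first $q$ indices of $F$ and $F'$ simultaneously. Modulo the left ideal generated by $\mu$, any expression $A$ in $F,U,\ell$ equals a unique expression $A_0(U,F)$ free of $\ell$. Put $\pi(A)=A_0(1,F)$.

If $A$ and $B$ commute with $\mu$, then $AB\equiv A_0B\equiv A_0B_0$ modulo this ideal. Likewise $\{A,B\}\equiv\{A_0,B_0\}$. So $\pi$ is a homomorphism on $\mu$-invariants, associative or Poisson as the case may be.

Now let $\mathcal F(z)=F+zF'$. At $U=1$ we have $v=\ell=-\ell'$, so classically $\pi(\mathcal F)=\mathcal L$. For distinct $i,j,l$,
\[
\{\mathcal F_{ij}(z),\mathcal F_{jl}(\zeta)\}=G_{jj}F_{il}+z\zeta G'_{jj}F'_{il}
=\frac{z\,g_j(\zeta)\mathcal F_{il}(\zeta)-\zeta\,g_j(z)\mathcal F_{il}(z)}{z-\zeta},
\]
while entries with equal or disjoint pairs of indices commute. This is (\ref{rpoi}) for $w^{-1}\mathcal Fw^{-1}$, with only the first sum in (\ref{r}).

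The matrix $h=\diag(U,1_p)$ commutes with $w$. The entries of $h^T\mathcal Fh$ are $\mu$-invariant, and $\pi(h^T\mathcal Fh)=\mathcal L$. At $U=1$, conjugation by $h$ adds the term $w_2(\zeta)^{-1}\{\mathcal F_2(\zeta),h_1\}w_2(\zeta)^{-1}$ to $r_{12}$. By (\ref{Fp}), at this point
\[
\{\mathcal F_2(\zeta),h_1\}=\zeta\sum_{a<b}E_{ab}\otimes T_{ab}.
\]
Applying $\pi$ completes the proof.
\end{proof}

For the elliptic matrix (\ref{Lell}), formula (\ref{r}) must be conjugated in the same way and multiplied by $-\cn\theta\dn\theta$, where $\zeta=\vk_1^2/\sn^2\theta$. The result is
\begin{equation}\label{rell}
\begin{split}
r_{12}(\phi,\theta)={}&\frac{\sn\phi\sn\theta}{\sn^2\phi-\sn^2\theta}\sum_{i=1}^3\bigl(\cn\phi\dn\theta\,Z_i\otimes Z_i+\dn\phi\cn\theta\,H_i\otimes H_i\bigr)-S_3\otimes S_4\\
&-\frac{\sn^2\phi\cn\theta\dn\theta\,\sum_{i=1}^3S_i\otimes S_i+\sn^2\theta\cn\phi\dn\phi\;S_4\otimes S_4}{\sn^2\phi-\sn^2\theta}.
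\end{split}
\end{equation}
At $\vk_2=0$ this is the trigonometric $r$-matrix of \cite{KT}, up to an overall sign.

Next we count the integrals. The determinant $D$ is invariant under the subalgebra $so(n)$, $n=p-q$, spanned by the $F_{\alpha\beta}$. So it commutes with the Casimir functions of the Gelfand--Tsetlin chain $so(2)\subset\dots\subset so(n)$. These give $\lfloor n^2/4\rfloor$ independent commuting functions of the $F_{\alpha\beta}$.

\begin{prop}\label{P2}
Let $\gamma=\rho=0$, and let the non-zero $\vk_a^2$ be distinct. Then the coefficients of $D$, together with the Casimir functions of $\g$ and of the chain, form a complete family.
\end{prop}

\begin{proof}
We begin with case (A). Since $\nu=pq+\lfloor n^2/4\rfloor$, it is enough to find $pq$ independent integrals at one fixed value of the $F_{\alpha\beta}$.

Group the indices $\alpha$ into consecutive pairs $s=(\alpha,\beta)$, leaving $p$ single if $n$ is odd. Fix $F_{\alpha\beta}=j_s$ on these pairs, and set the other $F_{\alpha\beta}$ to zero. We expand about the point where $X_{aa}=\chi_a$ and all remaining variables vanish. The numbers $\chi_a$ and $j_s$ are generic. At this point $\mathcal L+ug$ splits into the blocks
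\[
\begin{pmatrix}u&\chi_a-z\\ z-\chi_a&u(\vk_a^2-z)\end{pmatrix},\qquad
\begin{pmatrix}u&j_s\\-j_s&u\end{pmatrix},\qquad\text{and } (u)\text{ if $n$ is odd}.
\]
Block $a$ is singular on the curve $(z-\chi_a)^2=u^2(z-\vk_a^2)$. For $u\ne0$ its left and right null vectors are $(-\lambda_a,1)$ and $(\lambda_a,1)$, where
\[
\lambda_a=(z-\chi_a)/u,\qquad \lambda_a^2=z-\vk_a^2 .
\]
At $u=ij_s$ the null vectors of block $s$ are $(1,i)$ and $(1,-i)$. Any two of the curves have finitely many common points, and a third one moves with its parameter. So no three blocks are singular at the same point.

At a generic point $(z,u)$ of the curve $a$, the expansion of the integral $D(z,u)$ begins with a non-zero multiple of $\delta X_{aa}=X_{aa}-\chi_a$. This gives $q$ integrals.

Now let two blocks be singular at a point with $u\neq0$. Denote their left and right null vectors by $\xi,\eta$ and $\tilde\xi,\tilde\eta$, and the perturbation of the matrix by $\Delta$. Then the expansion of $D(z,u)$ begins with a non-zero multiple of
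\[
(\xi\Delta\eta)(\tilde\xi\Delta\tilde\eta)-(\xi\Delta\tilde\eta)(\tilde\xi\Delta\eta).
\]
The first product involves only the $\delta X_{aa}$, and we list the second one.

(i) The curves $a$ and $b$ meet where $(z-\chi_a)^2(z-\vk_b^2)=(z-\chi_b)^2(z-\vk_a^2)$. This is a quadratic equation. It has distinct roots at $\chi_a=\vk_a^2$, $\chi_b=\vk_b^2$, and hence for generic $\chi$. Generic roots differ from $\chi_a,\chi_b,\vk_a^2,\vk_b^2$, so $u$ is finite and non-zero there. Up to a sign, the product is
\begin{equation}\label{form}
\bigl(F_{a'b'}+(z-\lambda_a\lambda_b)F_{ab}\bigr)^2-(\lambda_aX_{ab}+\lambda_bX_{ba})^2 .
\end{equation}

(ii) The curves $a$ and $s=(\alpha,\beta)$ meet at $u=ij_s$ and the two distinct roots of $(z-\chi_a)^2+j_s^2(z-\vk_a^2)=0$. Up to a sign, the product is
\[
(X_++\lambda_aF_+)(X_--\lambda_aF_-),\qquad X_\pm=X_{\alpha a}\pm iX_{\beta a},\quad F_\pm=F_{\alpha a}\pm iF_{\beta a}.
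\]

In both (i) and (ii) the two roots give different values of $\lambda_a^2$. So they give two non-proportional quadratic forms, and such forms are algebraically independent.

(iii) If $n$ is odd, the block with indices $a,a',p$ vanishes at $(z,u)=(\chi_a,0)$. From its $3\times3$ determinant, the expansion of $\partial_uD(\chi_a,0)$ begins with a non-zero multiple of
\[
X_{pa}^2+(\vk_a^2-\chi_a)F_{pa}^2+\delta X_{aa}^2 .
\]

Apart from the $\delta X_{aa}$, different pairs of blocks involve disjoint sets of variables. We have thus found $q+q(q-1)+qn=pq$ integrals whose lowest terms are independent. Hence the integrals themselves are independent.

In case (C) only the root $z=(\chi_a+\chi_b)/2$ is available in (i). There (\ref{form}) equals $4z^2F_{ab}^2-z(X_{ab}-X_{ba})^2$. The missing integral is supplied by the Casimir function $\sum_iX_{ia}X_{ib}$, whose linear part is $\chi_aX_{ab}+\chi_bX_{ba}$.

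In case (B) we have $\chi_q=\vk_q=0$ and use the component $z=u^2$ of the curve $q$. It meets the curve $a$ at $z=\chi_a^2/(2\chi_a-\vk_a^2)$ and the curve $s$ at $z=-j_s^2$. Each point gives one non-zero form, with the term $-\lambda_q^2X_{qa}^2$ or $-\lambda_q^2F_+F_-$ respectively. For odd $n$ we replace (iii) at $a=q$ by the Pfaffian of $so(N-1)$, whose linear part is a non-zero multiple of $F_{qp}$. In comparison with (A), one integral is lost for each $2\times2$ block. This leaves $\lfloor N^2/4\rfloor-\lfloor N/2\rfloor=\lfloor(N-1)^2/4\rfloor$ functions, as required.
\end{proof}

We turn to quantum mechanics. The idea is to exchange the roles of $z$ and $u$. The determinant (\ref{D}) then becomes a sum of transfer matrices for two solutions of a reflection equation. The scheme is Sklyanin's \cite{Skl}, and Nazarov and Olshanski \cite{NO} developed it for twisted Yangians with a numerical boundary matrix. In our case both matrices are operator-valued and may be degenerate.

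Let $R(u)=1-\hbar P/u$, where $P$ is the permutation in $\mathbb C^N\otimes\mathbb C^N$, and let $R^t$ be its partial transpose. The matrices
\[
S(u)=F+(u+\hbar/2)G,\qquad S'(u)=F'+(u+\hbar/2)G'
\]
have mutually commuting entries, and each of them solves
\begin{equation}\label{RE}
R(u-v)S_1(u)R^t(-u-v)S_2(v)=S_2(v)R^t(-u-v)S_1(u)R(u-v).
\end{equation}
For $G=1$ this is the evaluation homomorphism of the twisted Yangian \cite[Ch.~2]{Mol}. The substitution $S\to CSC^T$ gives it for every invertible $G$, and continuity gives it for every $G$.

We recall the fusion procedure \cite{Mol,NO}. Put $u_i=u+\hbar(\frac{k+1}2-i)$ and
\[
\langle S_1\cdots S_k\rangle=\overrightarrow{\prod_{i\le k}}\Bigl(S_i(u_i)\overrightarrow{\prod_{i<j\le k}}R^t_{ij}(-u_i-u_j)\Bigr).
\]
By (\ref{RE}) and the Yang--Baxter equation, for arbitrary arguments,
\begin{equation}\label{exch}
R_{ij}(u_i-u_j)\langle\cdots S_iS_j\cdots\rangle=\langle\cdots S_jS_i\cdots\rangle R_{ij}(u_i-u_j).
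\end{equation}
Since $R(\hbar)=1-P$, the product $\langle S_1\cdots S_k\rangle$ induces an operator $S^{(k)}(u)$ on the quotient $\wedge^k\mathbb C^N$. Its entries $S^{(k)}_{IJ}$ are the Sklyanin minors. Let $\bar I$ be the complement of $I$, and $\epsilon_I=(-1)^{\sum_{i\in I}i}$. We define the quantum determinant by
\begin{equation}\label{Dq}
\widehat D(z,u)=\sum_{k=0}^Nz^k\,\pi\bigl(\tau_k(u)\bigr),\qquad
\tau_k(u)=\sum_{|I|=|J|=k}\epsilon_I\epsilon_J\,S^{(N-k)}_{\bar I\bar J}(u)\,S'^{(k)}_{IJ}(-u).
\end{equation}
Its coefficients are taken in the expansion at $u=\infty$. They are polynomial in $\hbar,\gamma,\rho,\vk_a^2$. At $\hbar=0$, formula (\ref{Dq}) is the Laplace expansion of (\ref{D}).

\begin{prop}\label{P3}
The coefficients of $\widehat D$ commute with each other and with $so(n)$. The operator $\widehat H$ is a linear combination of these coefficients, of $\sum_{\alpha<\beta}F_{\alpha\beta}^2$, and of $1$.
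\end{prop}

\begin{proof}
Put $v_j=v+\hbar(\frac{l+1}2-j)$. Let $R^{kl}(u-v)$ be the operator induced on $\wedge^k\otimes\wedge^l$ by
\[
\overrightarrow{\prod_{i\le k}}\ \overleftarrow{\prod_{j\le l}}R_{i,k+j}(u_i-v_j).
\]
We use its known spectral decomposition (see \cite{Mac}, or the rational limit of \cite[Appendix]{Hol}). The $gl_N$-module $\wedge^k\otimes\wedge^l$ is multiplicity free, and its components have two columns of lengths $\frac{k+l}2\pm s$. Up to a common scalar factor, $R^{kl}(x)$ acts on the component $s$ by
\begin{equation}\label{spec}
\prod_j\frac{x+\hbar j}{x-\hbar j},\qquad j=\tfrac{|k-l|}2+1,\ \tfrac{|k-l|}2+2,\ \dots,\ s .
\end{equation}
In this normalization $R^{kl}$ has three properties.
\begin{itemize}
\item It is a symmetric matrix, since the components are mutually orthogonal.
\item It satisfies $R^{kl}(x)R^{kl}(-x)=1$.
\item The Hodge star $e_I\mapsto\epsilon_Ie_{\bar I}$ in both factors carries it to $R^{N-k,N-l}(x)$. Indeed, the star replaces column lengths by their complements to $N$, which preserves $s$ and $|k-l|$.
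\end{itemize}

Apply (\ref{exch}) $kl$ times to a product of $k+l$ matrices and pass to the quotient. Writing $R$ for $R^{kl}$, we obtain
\begin{equation}\label{fRE}
R(u-v)\,S^{(k)}_1(u)\,R^{t_1}(-u-v)\,S^{(l)}_2(v)=S^{(l)}_2(v)\,R^{t_2}(-u-v)\,S^{(k)}_1(u)\,R(u-v).
\end{equation}
Let us justify the middle factors. On the left, the factor is induced by $\overrightarrow{\prod}_i\overrightarrow{\prod}_jR^t_{i,k+j}(-u_i-v_j)$. Transposition in the first $k$ spaces reverses the order in $j$ and turns the quotient $\wedge^k$ into the subspace $\wedge^k$. The relabelling $i\to k+1-i$ acts on $\wedge^k$ as a scalar and turns $-u_i$ into $(-u)_i$, so the result is $R^{kl}(-u-v)$. The same relabelling in both groups shows that $R^{lk}_{21}=R^{kl}_{12}$, which identifies the factor on the right. The scalar normalizations cancel in (\ref{fRE}).

Now regard $S^{(k)}(u)$ as a vector in $\wedge^k\otimes\wedge^k$, with row slot $1$ and column slot $\bar1$. Regard $S^{(l)}(v)$ in the same way, with slots $2,\bar2$. By the first two properties, (\ref{fRE}) becomes
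\begin{gather}
S^{(l)}(v)\,S^{(k)}(u)=\mathbf R(u,v)\,S^{(k)}(u)\,S^{(l)}(v),\label{ZF}\\
\mathbf R(u,v)=R_{1\bar2}(u+v)\,R_{\bar1\bar2}(v-u)\,R_{12}(u-v)\,R_{\bar12}(-u-v).\nonumber
\end{gather}
The same two properties give
\begin{equation}\label{unit}
\mathbf R(u,v)^T\,\mathbf R(-u,-v)=1 .
\end{equation}
By the third property, the vectors $\Sigma^{(k)}_{IJ}=\epsilon_I\epsilon_JS^{(N-k)}_{\bar I\bar J}$ also satisfy (\ref{ZF}), with the same matrix $\mathbf R$. So do the $S'^{(k)}$, which commute with them. In terms of the standard bilinear pairing,
\[
\tau_l(v)\tau_k(u)=\bigl(\mathbf R(u,v)\,\Sigma^{(k)}(u)\Sigma^{(l)}(v),\ \mathbf R(-u,-v)\,S'^{(k)}(-u)S'^{(l)}(-v)\bigr).
\]
By (\ref{unit}) this equals $\tau_k(u)\tau_l(v)$.

The $\tau_k$ do not change under $S\to CSC^T$, $S'\to CS'C^T$ with $C\in O(N)$. The groups $SO(q)$ and $SO(n)$ preserve $G$ and $G'$, so the $\tau_k$ commute with $\mu$ and with $so(n)$. Applying $\pi$ proves the first assertion.

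To find $\widehat H$, consider the coefficient of $u^{N-2}$ in $\sum z^k\tau_k(u)$, treating $F'$ as abstract generators. It has degree two, and it differs from
\[
\det g\,\sum_{i<j}\frac{(F_{ij}+zF'_{ij})^2}{g_ig_j}
\]
by an element of degree at most one. Both expressions are invariant under all $C=\diag(\pm1,\dots,\pm1)$, and no non-zero linear element is. So the difference is a scalar.

It remains to apply $\pi$ to the squares. Since $\ell$ commutes with $\ell'$, and $M_{ab}$ commutes with $F_{ab}$ and $F_{a'b'}$, we obtain $\mathcal L_{ij}^2$ except in the entries $ab'$. For these entries (\ref{Fp}) gives
\[
\pi(X_{ab}F'_{ab'})=X_{ab}(\sigma\delta_{ab}-\gamma M_{ab}),\qquad
\pi\bigl((F'_{ab'})^2\bigr)=\gamma^2M_{ab}^2+\mathrm{const}.
\]
Together with $[X_{ab},M_{ab}]=\hbar(1-\delta_{ab})X_{bb}$, this yields
\[
\sum_a\pi\bigl((X_{ab}+zF'_{ab'})^2\bigr)=\sum_a\mathcal L_{ab'}^2+z\bigl(2(\sigma+1)-\gamma\hbar(q-1)\bigr)X_{bb}+\mathrm{const}.
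\]
The middle term vanishes by the choice of $\sigma$. As $g_a$ does not depend on $a$, the coefficient of $u^{N-2}$ in $\widehat D$ is $\det g\cdot Q(z)$ plus a scalar, with $Q$ from (\ref{D}) read as an operator. So $\widehat H$ is extracted from it exactly as $H$ was.
\end{proof}

\begin{proof}[Proof of the Theorem]
We pass to the given parameters by a limit of commutative subalgebras, a device going back to Vinberg \cite{Vin}. Staying within the chosen case, draw a line in the space of $(\vk_a^2,\gamma,\rho,\hbar)$. At $t=0$ it passes through a point of Proposition \ref{P2} with $\hbar=0$, and at $t=1$ through the given point. In the basis of ordered monomials, the multiplication in $U_\hbar(\g)$ is polynomial in $t$.

Choose a finite commuting set over $\mathbb C(t)$ as follows. It contains $\widehat H$, enough coefficients of $\widehat D$ to span all of them, and the symmetrized Casimir elements used in Proposition \ref{P2}. By that proposition, we can include $\nu$ members which are polynomial in $t$ and independent at $t=0$. They are then independent over $\mathbb C(t)$, since a relation with coprime polynomial coefficients would survive at $t=0$.

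Let $V_d(t)$ be the $\mathbb C(t)$-span of the products of at most $d$ members of the set. Its dimension is at least $\binom{d+\nu}{\nu}$, and its elements have degree $O(d)$ in $F$. Let $V_d$ consist of the values at $t=1$ of those elements of $V_d(t)$ which are regular there. Then $\dim_{\mathbb C}V_d=\dim_{\mathbb C(t)}V_d(t)$, and $\bigcup_dV_d$ is a commutative algebra containing $\widehat H$ and the coefficients of $\widehat D$.

Order the monomials by degree and then lexicographically. Leading exponents add under multiplication. The elements of $V_d$ have at least $\binom{d+\nu}{\nu}$ different leading exponents, all of size $O(d)$. These exponents cannot lie, for all $d$, in a subspace of dimension less than $\nu$. So the algebra contains $\nu$ elements with linearly independent leading exponents, and such elements are algebraically independent.

The classical statement follows in the same way, using a line with $\hbar=0$ and Proposition \ref{P1} instead of Proposition \ref{P3}.
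\end{proof}

For generic parameters the classical family of Proposition \ref{P2} remains independent, so the limit is not needed. At exceptional values the proof gives the additional integrals only as limits. We do not address separation of variables or the quantum spectrum.

The diagonal factor which converts the $e(3)$ Lax matrix into the $so(4)$ one in \cite{KST,KT} is $g(z)|_{\vk=0}\,g(z)^{-1}$ at $z=\lambda^2$. The same pencil $g(z)=G-zG'$ governs the whole family. Its determinant has one simple zero for each generic $\vk_a$, which accounts for the trigonometric functions on $so(4)$ and the elliptic ones on $so(5)$. Its ends $G$ and $G'$ determine the two solutions of (\ref{RE}) from which the quantum integrals are built.

\begin{thebibliography}{99}
\small
\bibitem{RS} A.G. Reyman, M.A. Semenov-Tian-Shansky, Lett. Math. Phys. 14 (1987) 55; A.I. Bobenko, A.G. Reyman, M.A. Semenov-Tian-Shansky, Commun. Math. Phys. 122 (1989) 321.
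\bibitem{Sok} V.V. Sokolov, Generalized Kowalevski top: new integrable cases on $e(3)$ and $so(4)$, arXiv:nlin/0110022.
\bibitem{ST} V.V. Sokolov, A.V. Tsiganov, Theor. Math. Phys. 131 (2002) 543; arXiv:nlin/0111035.
\bibitem{KST} I.V. Komarov, V.V. Sokolov, A.V. Tsiganov, J. Phys. A 36 (2003) 8035; arXiv:nlin/0304033.
\bibitem{GS} I.Z. Golubchik, V.V. Sokolov, Theor. Math. Phys. 141 (2004) 1329; arXiv:nlin/0403023.
\bibitem{KT} I.V. Komarov, A.V. Tsiganov, Trigonometric Lax matrix for the Kowalevski gyrostat on $so(4)$, arXiv:nlin/0507002; extended version in SIGMA 2 (2006) 012.
\bibitem{Ts} A.V. Tsiganov, Classical $R$-matrices for generalized $so(p,q)$ tops, arXiv:nlin/0401025; Theor. Math. Phys. 141 (2004) 1348.
\bibitem{Jur} V. Jurdjevic, Kowalewski top and complex Lie algebras, Anal. Math. Phys. 11 (2021) 173.
\bibitem{Kom} I.V. Komarov, Theor. Math. Phys. 47 (1981) 320.
\bibitem{AMS} V.E. Adler, V.G. Marikhin, A.B. Shabat, Quantum tops as examples of commuting differential operators, arXiv:1109.6770.
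\bibitem{KuT} V.B. Kuznetsov, A.V. Tsiganov, J. Phys. A 22 (1989) L73.
\bibitem{Ra} M. Ra\"\i s, C. R. Acad. Sci. Paris S\'er. A 287 (1978) 195.
\bibitem{Skr} T. Skrypnyk, Proc. Inst. Math. NAS Ukraine 43 (2002) 364; Phys. Lett. A 334 (2005) 390.
\bibitem{Skl} E.K. Sklyanin, J. Phys. A 21 (1988) 2375.
\bibitem{NO} M. Nazarov, G. Olshanski, Commun. Math. Phys. 178 (1996) 483; arXiv:q-alg/9507003.
\bibitem{Mol} A. Molev, Yangians and Classical Lie Algebras, AMS, Providence, 2007.
\bibitem{Mac} N.J. MacKay, Rational $R$-matrices in irreducible representations, J. Phys. A 24 (1991) 4017.
\bibitem{Hol} T.J. Hollowood, The analytic structure of trigonometric $S$-matrices, arXiv:hep-th/9305042.
\bibitem{Vin} E.B. Vinberg, Math. USSR Izv. 36 (1991) 1.
\end{thebibliography}

\end{document}
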